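# A short proof of the delocalized pairing theorem for hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang, Xie and Yu proved that the delocalized cyclic cohomology of a hyperbolic group pairs with the analytic structure group, and that on higher rho invariants the pairing is given by delocalized higher eta invariants. We give a short proof in all degrees and both parities. A flat von Neumann bundle turns each secondary class into a loop, so the pairing becomes Connes' ordinary pairing. The group theory reduces to one inequality about midpoints.

## 1. The theorem

Let $X\to M$ be a connected Galois cover of a closed Riemannian manifold, for instance the universal cover. Let $G$ be the deck group, with word length $|g|$, and fix $h\ne e$. The group $HC^n(\mathbb CG,\langle h\rangle)$ is computed by the cyclic cochains $\varphi$ that vanish unless $g_0\cdots g_n$ lies in the conjugacy class $\langle h\rangle$. Call $\varphi$ *polynomial* if it is bounded by a polynomial in $\sum|g_j|$.

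**Operators.** A *module* is a Hilbert space $H$ with a nondegenerate representation of $C_0(X)$, a covariant unitary representation $U$ of $G$, and a projection $P$. We require that $P$ commute with $C_0(X)$, have bounded support, and have orthogonal translates with sum $1$. The basic example is $L^2(X)$, with $P$ given by a bounded fundamental domain $F$.

A $G$-invariant operator $a$ has coefficients $a(g)=PaU_gP$, which multiply by convolution. The Roe algebra $C^*(X)^G$ is the closure of the finitely supported $a$ with compact coefficients. The algebra $C^*_{L,0}(X)^G$ is the closure of the bounded uniformly continuous paths $a:[0,\infty)\to C^*(X)^G$ with $a(0)=0$ and propagation $\operatorname{prop}a(t)\to0$. As usual, its $K$-groups are those obtained from an ample module.

When the sum converges, put
$$\varphi(a_0,\dots,a_n)=\sum_{g_0,\dots,g_n}\varphi(g_0,\dots,g_n)\operatorname{Tr}\big(a_0(g_0)\cdots a_n(g_n)\big).\tag{1}$$
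Extend this to unitizations by discarding scalar parts, and to matrices by the matrix trace. Let $q\in\{0,1\}$ and $n=2m+1-q$. Define a one-form on invertibles ($q=1$) or idempotents ($q=0$) by
$$\omega_\varphi=\begin{cases}\dfrac{m!}{\pi i}\,\varphi(\dot uu^{-1},u,u^{-1},\dots,u,u^{-1})\,dt,&q=1,\\[2mm] \dfrac{(2m+1)!}{\pi i\,m!}\,\varphi([\dot p,p],p,\dots,p)\,dt,&q=0.\end{cases}$$

**Rho and eta.** Let $D$ be the lift to $X$ of a self-adjoint first-order elliptic differential operator on $M$. If $q=0$, assume $D$ is odd for a grading, and identify the two halves of its bundle by a Borel unitary isomorphism over $M$. Put $x_t=\operatorname{erf}(tD)$ and $\Delta=1-x_t^2$, and set
$$y_t=-e^{\pi ix_t}\quad(q=1),\qquad y_t=\begin{pmatrix}\Delta_+^2&\Delta_+(1+\Delta_+)x_t^-\\ \Delta_-x_t^+&1-\Delta_-^2\end{pmatrix}\quad(q=0).$$
Let $y_\infty$ be $1$ or $\operatorname{diag}(0,1)$, respectively. We use only the following property of these invertibles and idempotents, so the other usual index idempotents work equally well.

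> $(*)$ The entries of $y_t-y_\infty$, and of $y_t^{-1}-1$ if $q=1$, are entries of operators $\Phi(x_t)$, with $\Phi$ entire and $\Phi(\pm1)=0$.

If $D$ is invertible, the higher rho invariant and the delocalized higher eta invariant are
$$\rho(D)=[t\mapsto y_{1/t}]-[y_\infty]\in K_q(C^*_{L,0}(X)^G),\qquad \eta_\varphi(D)=\int_0^\infty y^*\omega_\varphi .$$

**Theorem A** ([CWXY, Theorems 1.3 and 6.1]). *Let $G$ be hyperbolic. Every $\alpha\in HC^{2m+1-q}(\mathbb CG,\langle h\rangle)$ has a polynomial representative and induces a homomorphism*
$$\tau_\alpha:K_q(C^*_{L,0}(X)^G)\to\mathbb C,$$
*linear in $\alpha$ and natural in $X$, with these properties.*

1. *$\tau_{S\alpha}=\tau_\alpha$.*
2. *If $D$ is invertible and $\varphi$ is any polynomial representative of $\alpha$, then $\eta_\varphi(D)$ converges absolutely and $\tau_\alpha(\rho(D))=-\eta_\varphi(D)$.*

As in [CWXY], $S$ is Connes' periodicity operator [Co, III.1] divided by $(n+1)(n+2)$. The case $q=0$ is only sketched in [CWXY], with $(2m)!$ in place of $(2m+1)!$. For fixed $m$ this merely rescales $\tau$ and $\eta$; Section 5 shows that $(2m+1)!$ is the normalization compatible with $S$.

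### Previous proofs and what is new

Degree zero was treated by Lott [Lt], Puschnigg [Pu1] and Xie–Yu [XY], under various hypotheses. Theorem A is due to Chen, Wang, Xie and Yu. Piazza, Schick and Zenobi [PSZ] independently constructed such a pairing. They map a pseudodifferential model of the Higson–Roe sequence to noncommutative de Rham homology, and then use Puschnigg's algebra and Meyer's work on polynomial cohomology. An indirect route through the Baum–Connes isomorphism is described in [CWXY].

What is new here is the proof. It replaces each of the three hard steps.

| Step | Used in [CWXY] | Used here |
|---|---|---|
| Polynomial representatives and their uniqueness | Burghelea's computation, structure of centralizers, theorems of Mineyev and Meyer, conjugator bounds | One barycentric subdivision (§3) |
| Extending cocycles | Puschnigg's quasiderivation, unconditional tensor products | A count of cyclic words (§4) |
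| Defining $\tau$ | Baum–Douglas cycles, Keswani's controlled homotopies, regularized representatives | A loop built from an arbitrary representative (§6) |

Several ideas have precedents. Subdivision in hyperbolic groups is due to Bader–Furman–Sauer [BFS], and Puschnigg [Pu2] applied it to cyclic complexes. Unconditional norms generated by products appear in [Pu1]. Comparing spectral radii on a dense subalgebra is Lafforgue's device [La]; see also [Ni]. Trivializing flat von Neumann bundles to obtain secondary invariants goes back to a suggestion of Atiyah–Patodi–Singer, carried out in [AAS].

We use standard $K$-theory, cyclic cohomology, Chern–Weil theory and elliptic theory. The only theorem about hyperbolic groups that we quote is property RD [Jo, dlH]. It says that there are $C,s$ such that
$$\|f\|_*\le C(1+r)^s\|f\|_{\ell^2}\quad\text{if }\operatorname{supp}f\subset\{|g|\le r\},\tag{RD}$$
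where $\|\cdot\|_*$ is the norm of $C_r^*G$.

Throughout, fix $\kappa$ such that balls of radius $r$ in $G$ have at most $e^{\kappa r}$ elements and
$$a(g)\neq0\ \Longrightarrow\ |g|\le\kappa(1+\operatorname{prop}a).\tag{2}$$
This is possible by the Švarc–Milnor lemma.

## 2. Midpoints

Let $d(x,y)=|x^{-1}y|$ on $G$. Hyperbolicity means that
$$d(p,p')+d(x,y)\le\max\{d(p,x)+d(p',y),\ d(p,y)+d(p',x)\}+2\delta.\tag{3}$$
A *midpoint* of $p,p'$ is a vertex $o$ on a geodesic between them with $d(p,o)=\lfloor d(p,p')/2\rfloor$. Taking $y=o$ in (3) gives
$$d(x,o)\le\max\{d(x,p),d(x,p')\}-\tfrac12d(p,p')+2\delta+\tfrac12.\tag{4}$$

For a simplex $\sigma=(x_0,\dots,x_n)\in G^{n+1}$, define its *size* by
$$\|\sigma\|=\max_{j,k}d(x_j,hx_k).$$
Let $\beta\sigma$ be a midpoint of a pair $x_j,hx_k$ attaining this maximum. The centralizer $Z$ of $h$ acts freely on simplices and preserves size, so we choose $\beta$ to be $Z$-equivariant. Put $C_0=3|h|+6\delta+1$.

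**Lemma 1.** *(a) If $\sigma',\sigma''$ are faces of $\sigma$, possibly equal to $\sigma$, then*
$$d(\beta\sigma',h\beta\sigma'')\le\|\sigma\|-\tfrac12\|\sigma'\|-\tfrac12\|\sigma''\|+C_0.$$
*(b) If $g_1\cdots g_k\in\langle h\rangle$, then for some $j$,*
$$|g_{j+1}\cdots g_k\,g_1\cdots g_{j-1}|\le|g_j|+2\delta\lceil\log_2k\rceil+C_0.$$

*Proof.* (a) Let $V$ be the vertex set of $\sigma$, and choose $z\in V$ with $|z|$ maximal. Every $p\in V\cup h^2V$ satisfies $d(p,hz)\le\|\sigma\|$ and $|p|\le|hz|+3|h|$. By (3) with $x=hz$ and $y=e$, two such points are at distance at most $\|\sigma\|+3|h|+2\delta$. This also bounds the diameter of $hV$. Points of $hV$ are within $\|\sigma\|$ of all points of $V\cup h^2V$. Hence
$$\operatorname{diam}(V\cup hV\cup h^2V)\le\|\sigma\|+3|h|+2\delta.$$
The points $\beta\sigma'$ and $h\beta\sigma''$ are midpoints of pairs in this set, at distances $\|\sigma'\|$ and $\|\sigma''\|$. Apply (4) twice.

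(b) Write $g_1\cdots g_k=x_0^{-1}hx_0$ and $x_j=x_0g_1\cdots g_j$, so that $x_k=hx_0$. Let $o=\beta(x_0)$. By (a), $d(o,ho)\le C_0$.

In terms of $(x|y)=\frac12(d(x,o)+d(y,o)-d(x,y))$, inequality (3) reads $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$. We have $(x_0|x_k)=0$. Repeatedly halving the sequence $x_0,\dots,x_k$ gives a $j$ with $(x_{j-1}|x_j)\le\delta\lceil\log_2k\rceil$. The word in (b) equals $x_j^{-1}hx_{j-1}$, and its length is at most
$$d(x_j,o)+d(o,ho)+d(o,x_{j-1})\le|g_j|+2(x_{j-1}|x_j)+C_0.\qquad\square$$

## 3. Polynomial representatives

**Proposition 2.** *The inclusion of the polynomial cyclic cochains induces an isomorphism on cohomology onto $HC^*(\mathbb CG,\langle h\rangle)$.*

*Proof.* Faces, degeneracies and cyclic permutations preserve polynomial cochains. By Connes' exact sequence and the five lemma [Ld, §§2.2, 2.4, 2.5], it suffices to prove the statement for Hochschild cochains.

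The map
$$(x_0,\dots,x_n)\mapsto(g_0,\dots,g_n)=(x_n^{-1}hx_0,\ x_0^{-1}x_1,\ \dots,\ x_{n-1}^{-1}x_n)$$
identifies $Z\backslash G^{n+1}$ with the tuples whose product lies in $\langle h\rangle$. It takes the simplicial boundary $\partial$ to the Hochschild boundary. Moreover $|g_j|\le2\|\sigma\|$ and $\|\sigma\|\le2\sum|g_j|$. So cochains are $Z$-invariant functions of simplices, and growth can be measured by size. In each degree there are finitely many orbits of bounded size.

On the augmented chain complex, let $x*{}$ denote the insertion of $x$ as first vertex. Define
$$\operatorname{Sd}\sigma=\beta\sigma*\operatorname{Sd}\partial\sigma,\qquad\Theta\sigma=\beta\sigma*(\sigma-\Theta\partial\sigma),$$
starting from $\operatorname{Sd}=1$ and $\Theta=0$ in degree $-1$. Since $\partial(x*c)=c-x*\partial c$, induction shows that $\operatorname{Sd}$ is a chain map and $\partial\Theta+\Theta\partial=1-\operatorname{Sd}$. Both maps are equivariant, and the number of terms they produce depends only on the degree.

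The vertices of a simplex in $\operatorname{Sd}\sigma$ are the points $\beta\sigma'$ for a nested sequence of faces $\sigma'$. Apply Lemma 1(a) inside the larger of any two of these faces. It shows that the simplex has size at most $\|\sigma\|/2+C_0$. Thus the simplices in $\operatorname{Sd}^k\sigma$ have size at most $2^{-k}\|\sigma\|+2C_0$. The map $\Theta$ at most doubles size, since each new vertex is within $\|\sigma\|/2$ of an old one.

Now proceed as in the proof of excision [Ha, Proposition 2.21]. Put $l(\sigma)=\lceil\log_2(1+\|\sigma\|)\rceil$ and
$$R\sigma=\sum_{0\le k<l(\sigma)}\Theta\operatorname{Sd}^k\sigma,\qquad Q=1-\partial R-R\partial.$$
If $\sigma_j$ is the $j$-th face of $\sigma$, then $l(\sigma_j)\le l(\sigma)$ and
$$Q\sigma=\operatorname{Sd}^{l(\sigma)}\sigma+\sum_j(-1)^j\sum_{l(\sigma_j)\le k<l(\sigma)}\Theta\operatorname{Sd}^k\sigma_j.$$
Both $R\sigma$ and $Q\sigma$ have polynomially many terms in $\|\sigma\|$. The terms of $R\sigma$ have size at most $2\|\sigma\|+4C_0$, and those of $Q\sigma$ have size at most $2+4C_0$. Therefore $\psi Q$ is polynomial for *every* cochain $\psi$, and $\psi R$ is polynomial if $\psi$ is.

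Every cocycle $\varphi$ is cohomologous to the polynomial cocycle $\varphi Q$. If a polynomial cocycle $\varphi$ equals $\psi\partial$, then it also equals $(\psi Q+\varphi R)\partial$, the coboundary of a polynomial cochain. $\square$

## 4. A Banach algebra for all polynomial cochains

Put $c=1+\kappa+3\kappa\delta$. For $f\ge0$ on $G$, write $\|f\|_{(b)}=\sum_gf(g)e^{b|g|}$. An *atom* is a function
$$\frac{f_1*\cdots*f_k}{(1+k)^cK},\qquad\text{where }k,K\ge1,\quad f_j\ge0,\quad\|f_j\|_*\le1,\quad\|f_j\|_{(c)}\le K.$$
Let $\nu(f)$ be the infimum of $\sum t_l$ over all countable sums with $f\le\sum t_l\alpha_l$, where $t_l\ge0$ and the $\alpha_l$ are atoms.

Clearly $\nu$ is monotone and countably subadditive. It is submultiplicative, because a convolution of two atoms is dominated by the atom obtained by concatenating their factors. Since $\|\cdot\|_*$ is monotone on nonnegative functions, and since we may take every $f_j=f/\|f\|_*$, we have
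$$\|f\|_*\le\nu(f),\qquad\nu(f^{*k})\le(1+k)^c\,\|f\|_{(c)}\,\|f\|_*^{k-1}.\tag{5}$$

**Lemma 3.** $\sum_{g\in\langle h\rangle}f(g)\le C\,\nu(f)$.

*Proof.* It suffices to bound the sum on atoms. By Lemma 1(b),
$$\sum_{g\in\langle h\rangle}(f_1*\cdots*f_k)(g)\le\sum_{j=1}^k\sum_{g\in G}f_j(g)\sum_x(f_{j+1}*\cdots*f_k*f_1*\cdots*f_{j-1})(x),$$
where $|x|\le|g|+2\delta\lceil\log_2k\rceil+C_0$. The last convolution has $C^*$-norm at most $1$, so its values are at most $1$. There are at most $Ck^{3\kappa\delta}e^{\kappa|g|}$ such $x$. The total is at most $CKk^{1+3\kappa\delta}$. $\square$

We shall need coefficients in a von Neumann algebra $N$ with a faithful normal tracial state $\operatorname{tr}$. Using minimal tensor products and the product trace $\operatorname{Tr}$, put
$$\mathcal L_N=B(PH)\otimes N,\qquad\mathcal K_N=\mathcal K(PH)\otimes N,\qquad\mathcal T_N=\{b\in\mathcal K_N:\operatorname{Tr}|b|<\infty\}.$$
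The ideal $\mathcal T_N$ has norm $\max(\|b\|,\operatorname{Tr}|b|)$. We omit $N$ when $N=\mathbb C$, and also in subscripts of norms.

Let $\mathcal C$ be one of these algebras, and let $\mathcal C[G]$ consist of the finitely supported functions $G\to\mathcal C$. Write $|a|(g)=\|a(g)\|_{\mathcal C}$, and let $v(g)=e^{\sqrt{|g|}}$, a submultiplicative weight. The functions $a:G\to\mathcal C$ for which
$$\|a\|_{\mathfrak B}=\nu(v|a|)$$
is finite form a Banach algebra. Let $\mathfrak B(\mathcal C)$ be the closure of $\mathcal C[G]$ in it. By (5),
$$\|a\|\le\|a\|_{\mathfrak B}\le2^c\,\big\||a|\big\|_{(c+1)},\tag{6}$$
where $\|a\|$ is the operator norm on $H\otimes L^2(N)$. The algebra $\mathfrak B(\mathcal T_N)$ is a Banach ideal in $\mathfrak B(\mathcal L_N)$.

A polynomial cochain is bounded by $C\prod v(g_j)$. So Lemma 3 gives, on $\mathfrak B(\mathcal T_N)$,
$$|\varphi(a_0,\dots,a_n)|\le C\sum_{g\in\langle h\rangle}\big(v|a_0|*\cdots*v|a_n|\big)(g)\le C'\prod_j\|a_j\|_{\mathfrak B}.\tag{7}$$
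Thus (1) extends every polynomial cochain continuously. The extension commutes with faces and cyclic permutations. Hence it commutes with the coboundary and with $S$, which is a linear combination of composites of two faces.

Let $\mathcal S$ be the algebra of those $a$ with $\sum_g\|a(g)\|_{\mathcal T}\,e^{b|g|}<\infty$ for every $b$.

**Lemma 4.** *For $a\in\mathcal S$, the spectral radius $r(a)$ in $\mathfrak B(\mathcal K)$ is at most $\|a\|$. The same holds for matrices.*

*Proof.* Assume $a\neq0$. Since $v|a^k|\le(v|a|)^{*k}$, (5) gives $r(a)\le\|v|a|\|_*$. Applying this to $a^k$ gives $r(a)^k\le\|v|a^k|\|_*$.

Choose $L$ with $e^{-L}\||a|\|_{(2)}\le\|a\|$. The part of $v|a^k|$ on $\{|g|>Lk\}$ has $\ell^1$-norm at most $e^{-Lk}\||a|\|_{(2)}^k\le\|a\|^k$. For the rest, use Hilbert–Schmidt norms:
$$\big\||a^k|\big\|_{\ell^2}\le\|Pa^k\|_{HS}\le\|Pa\|_{HS}\|a\|^{k-1}.$$
By (RD),
$$r(a)^k\le\|a\|^k+C(1+Lk)^se^{\sqrt{Lk}}\,\|Pa\|_{HS}\|a\|^{k-1}.$$
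Take $k$-th roots and let $k\to\infty$. For matrices, replace $H$ by a sum of copies of $H$. $\square$

Define $\mathfrak B_{L,0}$ exactly as $C^*_{L,0}(X)^G$, with $\mathfrak B(\mathcal K)$ and its norm in place of $C^*(X)^G$.

**Lemma 5.** *The following inclusions induce isomorphisms in $K$-theory:*
$$\mathfrak B(\mathcal K)\subset C^*(X)^G,\qquad\mathfrak B(\mathcal T_N)\subset\mathfrak B(\mathcal K_N),\qquad\mathfrak B_{L,0}\subset C^*_{L,0}(X)^G.$$

*Proof.* Let $A\subset A'$ be a continuous inclusion of Banach algebras, and let $E$ be a subspace dense in both. Suppose that, for $a\in M_k(E)$, the matrix $1+a$ is invertible over $A$ whenever it is invertible over $A'$. Then the inclusion is a $K$-isomorphism. Indeed, $K_1$ and $K_0$ are the stable $\pi_0$ and $\pi_1$ of the open sets $\{a:1+a\text{ invertible}\}$. Maps and homotopies into these sets can be approximated by piecewise affine ones with vertices in $M_k(E)$.

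For the first inclusion take $E=\mathcal S$. If $1+a$ is invertible over the Roe algebra, approximate its inverse by $1+b$ with $b\in M_k(\mathcal S)$. Both products of $1+a$ and $1+b$ are then at distance less than $1$ from the identity. By Lemma 4 they are invertible over $\mathfrak B(\mathcal K)$.

The second inclusion is that of a dense ideal. Take $E=A$ and use $(1+a)^{-1}=1-a(1+a)^{-1}$.

For the third, the two algebras contain the suspensions of $\mathfrak B(\mathcal K)$ and $C^*(X)^G$ as ideals. The quotient norms are $\limsup_{t\to\infty}\|a(t)\|_{\mathfrak B}$ and $\limsup_{t\to\infty}\|a(t)\|$. By (2) and (6), the two norms are equivalent on operators of propagation at most $1$. So the quotients are isomorphic, and the five lemma applies. $\square$

## 5. Periods

This section recalls a standard description of Connes' pairing. Let $A$ be a Banach algebra with unitization $A^+$ and a continuous cyclic $n$-cocycle $\varphi$. Let $V_1(A)$ and $V_0(A)$ be the spaces of invertible and idempotent matrices over $A^+$.

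**Lemma 6.** *The form $\omega_\varphi$ on $V_q(A)$ is closed. Its period $\operatorname{per}_\varphi(\gamma)$ along a loop $\gamma$ depends only on the class of $\varphi$, and $\operatorname{per}_{S\varphi}=\operatorname{per}_\varphi$.*

*Proof.* Let $\hat\varphi(a_0\,da_1\cdots da_n)=\varphi(a_0,\dots,a_n)$ be the associated closed graded trace, with $d1=0$. For a smooth family in $V_q(A)$, let $\mathbf d$ be the sum of $d$ and the de Rham differential in the parameters. Then $\hat\varphi$ takes values in scalar forms, kills graded commutators, and takes $\mathbf d$ to the de Rham differential.

For $q=1$ put $\theta=\mathbf du\,u^{-1}$. By graded cyclicity and $(du\,u^{-1})^2=-du\,du^{-1}$, the form $\hat\varphi(\theta^{n+1})$ is a nonzero constant multiple of $\omega_\varphi$. It is closed because $\mathbf d\theta^{n+1}=\frac12[\theta,\theta^{n+1}]$.

For $q=0$ put $f=2p-1$. It anticommutes with each component of $\mathbf dp$, and $f\dot p=-[\dot p,p]$. So the $n+1$ terms of $\hat\varphi(f(\mathbf dp)^{n+1})$ are equal, and their sum is a nonzero constant multiple of $\omega_\varphi$. Its differential is $2\hat\varphi((\mathbf dp)^{n+2})$. This vanishes because conjugation by $f$ changes the sign of $(\mathbf dp)^{n+2}$.

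The period is therefore a homomorphism on $K_q(C(S^1,A^+))$. By Bott periodicity, this group is generated by constant loops and the following ones.

- For $q=1$: the loop $e^{2\pi it}p+1-p$, with $p$ idempotent. Since $\int_0^1|e^{2\pi it}-1|^{2m}dt=\binom{2m}m$, its period is
$$2\,\frac{(2m)!}{m!}\,\varphi(p,\dots,p).$$
- For $q=0$: the path $p_t=\begin{pmatrix}\cos^2t&u^{-1}\cos t\sin t\\u\cos t\sin t&\sin^2t\end{pmatrix}$ on $[0,\pi/2]$, with $u$ invertible, closed up by the same path with $u=1$. Here $[\dot p,p]=\begin{pmatrix}0&-u^{-1}\\u&0\end{pmatrix}$ and $2\int_0^{\pi/2}(\cos t\sin t)^{2m+1}dt=m!^2/(2m+1)!$. The period is
$$-\frac{m!}{\pi i}\,\varphi(u^{-1},u,\dots,u^{-1},u).$$

Up to factors independent of $m$, these are Connes' pairings with $K_0$ and $K_1$, for our normalization of $S$. Those pairings depend only on the cohomology class and are $S$-invariant [Co, III.3]. $\square$

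For a polynomial cocycle $\varphi$, Lemma 6 applies to $\mathfrak B(\mathcal T_N)$ by (7). By Lemma 5, $\operatorname{per}_\varphi$ is then defined on every continuous loop in $V_q(\mathfrak B(\mathcal K_N))$, through its $K$-class. It is homotopy invariant, and additive under direct sum and concatenation.

## 6. Construction of the pairing

A *trivialization* consists of an algebra $N$ as above, a homomorphism $\pi:G\to U(N)$, and a norm-smooth map $w:X\to U(N)$, such that
$$w(gx)=\pi(g)w(x),\qquad\zeta:=\operatorname{tr}\pi(h)\ne1.$$

**Lemma 7** (cf. [AAS]). *A trivialization exists.*

*Proof.* Let $N_0$ be the group von Neumann algebra of $G*\mathbb Z$. It is a $\mathrm{II}_1$ factor containing $G$, and $\operatorname{tr}h=0$. Since $K_0(N_0)=\mathbb R$ and $K_1(N_0)=0$, the Künneth formula gives $K_0(C(M)\otimes N_0)=K^0(M)\otimes\mathbb R$. So the Chern–Weil character defined by $\operatorname{tr}$ is injective on this group.

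The flat bundle $X\times_GN_0$ has Chern character $1$. It therefore becomes trivial after adding a trivial bundle $N_0^k$. Take $N=M_{k+1}(N_0)$ and $\pi(g)=g\oplus1_k$, and let $w$ be a smooth unitary frame. Then $\zeta=k/(k+1)$. $\square$

Let $W$ be multiplication by $w$ on $H\otimes L^2(N)$, and let $W_0=PW$. Define homomorphisms
$$j_0(a)=a\otimes1,\qquad j_1(a)=W^*(a\otimes1)W.$$
Both take invariant operators to invariant operators and preserve propagation. The equivariance of $w$ gives
$$j_1(a)(g)=W_0^*\,\big(a(g)\otimes\pi(g)\big)\,W_0.$$
So both preserve the norms of all coefficients, and give isometries $\mathfrak B(\mathcal C)\to\mathfrak B(\mathcal C_N)$. Since $\operatorname{tr}\pi(g_0\cdots g_n)=\zeta$ on the support of $\varphi$, formula (1) gives
$$j_0^*\varphi=\varphi,\qquad j_1^*\varphi=\zeta\varphi.\tag{8}$$

On the other hand, $j_0$ and $j_1$ nearly agree on operators of small propagation:
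$$\|j_0(a)-j_1(a)\|\le Cr\|a\|\qquad\text{if }\operatorname{prop}a\le r,\quad0<r\le1.\tag{9}$$
To see this, partition $X$ into the Voronoi cells of a maximal $r$-separated set. By bounded geometry, $[W,a\otimes1]$ has boundedly many nonzero blocks in each row and column, independently of $r$. On the two cells of such a block, $w$ is within $Cr$ of a constant, and constants commute with $a\otimes1$. So each block has norm $O(r\|a\|)$, which proves (9).

By (2), (6) and (9), $\|j_0a(t)-j_1a(t)\|_{\mathfrak B}\to0$ for every $a\in\mathfrak B_{L,0}$.

Nearby points $a,b$ of $V_q$ are joined by a canonical *short path* $[a,b]$, parametrized by $s\in[0,1]$. For $q=1$ it is $a+s(b-a)$. For $q=0$ it is $z_saz_s^{-1}$, where $z_s=1+s(b-a)(2a-1)$.

**Definition.** Let $Y\in V_q(\mathfrak B_{L,0})$. The paths $j_0Y$ and $j_1Y$ start at the same scalar matrix and approach each other. For large $T$, let $\gamma_Y$ be the loop that follows $j_0Y$ up to time $T$, crosses along $[j_0Y(T),j_1Y(T)]$, and returns along $j_1Y$. For a polynomial representative $\varphi$ of $\alpha$, set
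$$\tau_\alpha[Y]=\frac{\operatorname{per}_\varphi(\gamma_Y)}{1-\zeta}.\tag{10}$$

The homotopy class of $\gamma_Y$ does not depend on large $T$. It is invariant under homotopies of $Y$, since one $T$ works for a compact family. The construction respects direct sums. By Lemma 5, (10) therefore defines a homomorphism on $K_q(C^*_{L,0}(X)^G)$.

By Proposition 2, (7) and Lemma 6, it depends only on $\alpha$, is linear in $\alpha$, and satisfies $\tau_{S\alpha}=\tau_\alpha$.

**Independence of the trivialization.** Take a second trivialization, marked by primes, and work over $N\bar\otimes N'$. Since $W$ and $W'$ commute, there are four paths $j_aj'_bY$, with $a,b\in\{0,1\}$. Their endpoints at time $T$ are close, so the square of short paths joining them is contractible.

Pass from $(a,b)=(0,0)$ to $(1,1)$ by the two routes around this square, adding the periods of the corresponding loops. Formula (8) also holds with extra coefficients, so
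$$\operatorname{per}_\varphi(\gamma_Y)+\zeta\operatorname{per}_\varphi(\gamma'_Y)=\operatorname{per}_\varphi(\gamma'_Y)+\zeta'\operatorname{per}_\varphi(\gamma_Y).$$
This says that the two values of (10) agree.

**Naturality.** The corner inclusion from $(H,P)$ to $(H\oplus H',P\oplus P')$ preserves (10). When $H'=H$, the two corner inclusions agree in $K$-theory, so $\tau_\alpha$ does not depend on $P$. For ample modules the corner inclusions give the standard identification of $K$-groups, so it does not depend on $H$.

Let $f:X\to X'$ be equivariant; after a homotopy it is smooth. The map $f_*$ is obtained by regarding $(H,P)$ as a module over $X'$ and adding an ample module. With $w=w'\circ f$, the first step does not change $\gamma_Y$. Hence $\tau_\alpha\circ f_*=\tau_\alpha$.

This proves all of Theorem A except part 2.

## 7. The integral formula

If $Y$ is piecewise $C^1$ with values in $V_q(\mathfrak B(\mathcal T))$, then (8) turns (10) into
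$$\tau_\alpha[Y]=\int_0^TY^*\omega_\varphi+\frac1{1-\zeta}\int_{[j_0Y(T),\,j_1Y(T)]}\omega_\varphi\qquad(T\text{ large}).\tag{11}$$
For example, let $p$ be an idempotent over $\mathfrak B(\mathcal T)$. Its boundary class is represented by $e^{2\pi i(1-t)p}$ on $[0,1]$, continued by $1$. The second term vanishes, and $\tau_\alpha(\partial[p])=-2\frac{(2m)!}{m!}\varphi(p,\dots,p)$. This is the identity used in [CWXY, §7] to derive the delocalized Atiyah–Patodi–Singer formula.

To estimate the second term in general, define
$$\|a\|_{\lambda,\mathcal C}=\inf\Big\{\sum_ke^{\lambda\operatorname{prop}a_k}\sum_g\|a_k(g)\|_{\mathcal C}\ :\ a=\sum_ka_k,\ a_k\in\mathcal C[G]\Big\}.$$
The elements of finite norm form a unital Banach algebra for $\mathcal C=\mathcal L_N$, and a Banach ideal in it for $\mathcal C=\mathcal T_N$. By (2) and (6), these norms dominate the $\mathfrak B$-norms, up to a constant, when $\lambda\ge\kappa(c+1)$.

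Apply (2) and (9) to the pieces of propagation at most $1$, and the triangle inequality to the other pieces. Since $re^{\lambda r}\le e^{2\lambda r}/\lambda$, we get
$$\|j_0a-j_1a\|_{\lambda,\mathcal L}\le\frac C\lambda\|a\|_{2\lambda,\mathcal L}.\tag{12}$$

Let $\varepsilon_0>0$ be the infimum of $\operatorname{dist}(x,gx)$ over $x\in X$ and $g\ne e$.

**Lemma 8.** *Let $\varphi$ be supported on $\langle h\rangle$, with $|\varphi|\le Ce^{K\sum|g_j|}$. For $\lambda\ge\kappa K$,*
$$|\varphi(a_0,\dots,a_n)|\le C'e^{-\varepsilon_0\lambda}\,\|a_0\|_{\lambda,\mathcal T}\prod_{j\ge1}\|a_j\|_{\lambda,\mathcal L},$$
*with $C'$ independent of $\lambda$.*

*Proof.* Decompose each $a_j$ and consider one piece of each, again denoted $a_j$. Let $r$ be the sum of their propagations. Then $a_0(g_0)\cdots a_n(g_n)=bU_g$, where $g=g_0\cdots g_n$ and $\operatorname{prop}b\le r$.

If $r<\varepsilon_0$ and $g\ne e$, the compression of $bU_g$ to any set of diameter less than $\varepsilon_0-r$ vanishes. So its trace is zero. If $r\ge\varepsilon_0$, then by (2) the values of $\varphi$ that occur are bounded by a constant times $e^{\kappa Kr}\le e^{-(\lambda-\kappa K)\varepsilon_0}e^{\lambda r}$. Sum over the pieces. $\square$

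**Proposition 9.** *Let $Y$ be as in (11), and let $\lambda=\lambda(T)\to\infty$. Suppose that $Y(T)$, and $Y(T)^{-1}$ if $q=1$, are bounded in $\|\cdot\|_{2\lambda,\mathcal L}$. Suppose also that $\|Y(T)-Y(0)\|_{\lambda,\mathcal T}\le e^{o(\lambda)}$. Then*
$$\tau_\alpha[Y]=\lim_{T\to\infty}\int_0^TY^*\omega_\varphi.$$

*Proof.* Put $a=j_0Y(T)$ and $b=j_1Y(T)$. By (12), $\|a-b\|_{\lambda,\mathcal L}\to0$. By the Neumann series, the short path $[a,b]$ and the inverses involved in it are bounded in this norm. Along the short path, the first argument of $\varphi$ in $\omega_\varphi$ therefore has $\|\cdot\|_{\lambda,\mathcal T}$-norm at most $C\|a-b\|_{\lambda,\mathcal T}\le e^{o(\lambda)}$. By Lemma 8, the second term of (11) tends to zero. $\square$

## 8. The eta invariant

Let $\mathcal G$ be the Fréchet space of entire functions that decrease rapidly, uniformly on every horizontal strip. It contains $e^{-x^2}$, $xe^{-x^2}$, and $\Phi\circ\operatorname{erf}$ for $\Phi$ as in $(*)$. It is stable under $f\mapsto xf'$. Let $\mu=\dim M$, and let $c_D$ be the propagation speed of $D$.

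**Lemma 10.** *Fix $A,t_0>0$. For $f\in\mathcal G$ and $0<t\le t_0$,*
$$\|f(tD)\|_{A/t,\mathcal L}\le C,\qquad\|f(tD)\|_{A/t,\mathcal T}\le Ct^{-2\mu},$$
*where $C$ is bounded by a continuous seminorm of $f$. The first bound also holds for $f=\operatorname{erf}$.*

*Proof.* Shifting contours shows that $\hat f$ and its derivatives decay faster than every exponential. Cut $\hat f$ by a smooth partition of unity made of integer translates of a function supported in $(-1,1)$. This gives $f=\sum_{k\in\mathbb Z}f_k$, with $\operatorname{supp}\hat f_k\subset(k-1,k+1)$. Every Schwartz seminorm of $f_k$ is $O(e^{-b|k|})$ for every $b$.

The Fourier transform of $\operatorname{erf}$ is a multiple of $\mathrm{p.v.}\,e^{-\xi^2/4}/\xi$. So in that case the same holds for $k\ne0$, and $f_0=f-\sum_{k\ne0}f_k$ is bounded.

By finite propagation speed [HR, §10.3], $\operatorname{prop}f_k(tD)\le c_Dt(|k|+1)$. By (2), $f_k(tD)$ has at most $Ce^{C|k|}$ nonzero coefficients. Each has operator norm at most $\sup|f_k|$, and trace norm at most
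$$\|P(1+D^2)^{-\mu}\|_1\,\sup_x(1+x^2)^\mu|f_k(tx)|.$$
The first factor is finite by local elliptic regularity. Sum over $k$. $\square$

In particular, for $f\in\mathcal G$ the operator $f(tD)$ lies in $\mathcal S$ (entrywise if $q=0$), and it is smooth in $t>0$ as an element of $\mathfrak B(\mathcal T)$.

*Proof of Theorem A(2).*

**Large $t$.** We have $\dot x_t=\frac2{\sqrt\pi}De^{-t^2D^2}$. Since $D$ is invertible, $\|e^{-D^2}\|<1$. By Lemma 4, the powers of $e^{-D^2}$ decay exponentially in $\mathfrak B(\mathcal K)$. For $t\ge1$ write $t^2=s+l$, with $s\in[1,2)$ and $l$ an integer. Factoring $De^{-t^2D^2}=De^{-sD^2}(e^{-D^2})^l$ gives, for some $\varepsilon>0$,
$$\|\dot x_t\|_{\mathfrak B(\mathcal T)}\le Ce^{-\varepsilon t^2}.\tag{13}$$
Since $x_1\in\mathfrak B(\mathcal L)$, the family $x_t$ is bounded in $\mathfrak B(\mathcal L)$ for $t\ge1$. So is any entire function of it. Hence $\frac d{dt}\Phi(x_t)=\Phi'(x_t)\dot x_t$ also satisfies (13).

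By $(*)$, $y_t-y_\infty$ converges in $\mathfrak B(\mathcal T)$. The limit is $0$, because this is the limit in operator norm. The same holds for $y_t^{-1}-1$ if $q=1$. By (7), the eta integrand is $O(e^{-\varepsilon t^2})$.

**Small $t$.** The entries of $y_t-y_\infty$ and $t\dot y_t$, and of $y_t^{-1}-1$ if $q=1$, are entries of operators $f(tD)$ with $f\in\mathcal G$. By Lemmas 8 and 10 with $\lambda=1/t$, the integrand is $O(t^{-2\mu-1}e^{-\varepsilon_0/t})$. So $\eta_\varphi(D)$ converges absolutely.

**Identification.** Put $Y(t)=y_{1/t}$ and $Y(0)=y_\infty$. By the large-time estimate, $Y$ is $C^1$ on $[0,\infty)$ with values in $V_q(\mathfrak B(\mathcal T))$.

For $t\ge1$, the series $f(D/t)=\sum f_k(D/t)$ from Lemma 10 converges uniformly in $\mathfrak B(\mathcal K)$. Each term has propagation tending to zero, and is uniformly continuous because $xf_k'(x)$ is bounded. Thus $Y\in V_q(\mathfrak B_{L,0})$.

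Lemma 10 verifies the hypotheses of Proposition 9 with $\lambda=T$. Therefore
$$\tau_\alpha(\rho(D))=\int_0^\infty Y^*\omega_\varphi=-\int_0^\infty y^*\omega_\varphi=-\eta_\varphi(D).\qquad\square$$

## 9. Arbitrary groups with a large spectral gap

Lemmas 8 and 10 do not use hyperbolicity. They also give the other two convergence theorems of [CWXY], with the same constants. For $\Sigma=\langle h\rangle$ or $\Sigma=G$, suppose that $\#\{g\in\Sigma:|g|=r\}\le Ce^{K_\Sigma r}$, and put
$$\theta_\Sigma=\liminf_{g\in\Sigma,\ |g|\to\infty}\ \inf_{x\in F}\frac{\operatorname{dist}(x,gx)}{|g|}.$$

**Theorem B** ([CWXY, Theorems 1.1 and 1.2]). *Let $G$ be arbitrary, and suppose $\operatorname{spec}D\cap(-\sigma,\sigma)\subset\{0\}$. Then $\eta_\varphi(D)$ converges absolutely in each of these cases:*

1. *$\varphi=\operatorname{tr}_{\langle h\rangle}$ and $\sigma>2c_DK_{\langle h\rangle}/\theta_{\langle h\rangle}$;*
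2. *$\varphi$ is supported on $\langle h\rangle$, $|\varphi|\le Ce^{K\sum|g_j|}$, and $\sigma>2c_D(K_G+K)/\theta_G$.*

*Proof.* The small-time argument is unchanged. For $t\ge1$ write $\dot x_t=f(D)e^{-s^2D^2}$, with $f(x)=\frac2{\sqrt\pi}xe^{-x^2}$ and $s^2=t^2-1$. Since $f(D)$ kills $\ker D$,
$$\|\dot x_t(g)\|_{\mathcal T}\le Ce^{-\sigma^2t^2}.$$

We also have $\dot x_t=\pi^{-1/2}\sum_k\int e^{-\xi^2}f_k(D)e^{2i\xi sD}\,d\xi$. Put $r_g=\operatorname{dist}(F,gF)$. The $g$-coefficient of $f_k(D)e^{2i\xi sD}$ has trace norm $O(e^{-b|k|})$ for every $b$, and vanishes unless $r_g\le c_D(|k|+1+2s|\xi|)$. Bounding the indicator of this condition by an exponential gives, for every $\lambda>0$,
$$\|\dot x_t(g)\|_{\mathcal T}\le C_\lambda\,e^{\lambda^2c_D^2t^2-\lambda r_g}.$$

Take $\lambda$ slightly below $\sigma/c_D$. The geometric mean of the two bounds is $Ce^{-\varepsilon t^2}e^{-\lambda r_g/2}$, with $\varepsilon>0$. Note that $r_g\ge\operatorname{dist}(x,gx)-2\operatorname{diam}F$ for $x\in F$.

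In case 1 this bound is summable over $\langle h\rangle$, and the eta integrand is $\operatorname{tr}_{\langle h\rangle}\dot x_t$. In case 2 it gives (13) for the Banach algebra norm $\sum_ge^{K|g|}\|a(g)\|_{\mathcal T}$. As in Section 8, $\dot y_t$ is then integrable in that norm, while $y_t$ (and $y_t^{-1}$ if $q=1$) is bounded in the corresponding $\mathcal L$-norm. Formula (1) is bounded by a constant times the product of these norms. $\square$
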